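\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}

\begin{document}
\title[B\'ezout domains with prescribed obstructions]{B\'ezout domains with prescribed obstructions to diagonal reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A B\'ezout domain $R$ is an elementary divisor domain iff all the groups $\Pic(R/Ra)$ are trivial, and H\"agg and M\"ortberg have recently shown that they need not be. We prove that every countable abelian group $\Pi$ occurs as the only obstruction: there exists a B\'ezout domain $R$ with nonzero Jacobson radical $J$ such that $\Pic(R/Ra)$ is isomorphic to $\Pi$ for all nonzero $a\in J$ and is trivial for all other $a$. The Euclidean algorithm in $R$ can always be completed in three divisions, and the exponent of $\Pi$ decides which of Lorenzini's symmetry and hyperplane conditions hold in $R$. As an application we determine, for domains, which implications can be reversed in Lorenzini's chain from elementary divisor rings to Hermite rings. We also show that a B\'ezout domain is pole assignable iff its groups $\Pic(R/Ra)$ are torsion free; hence pole assignable rings need not be BCS rings.
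\end{abstract}

\maketitle

\section{Introduction}\label{S1}

All rings are commutative and unital. For a ring $R$ we write $J(R)$ for its Jacobson radical, $\Pic(R)$ for its Picard group and $\MM_n(R)$ for the set of $n\times n$ matrices over it. If $B$ is a matrix or a vector over $R$, then $I_i(B)$ is the ideal generated by its $i\times i$ minors, and $B$ is \emph{unimodular} if $I_1(B)=R$.

An integral domain is a \emph{B\'ezout domain} if its finitely generated ideals are principal. It is an \emph{elementary divisor domain} (EDD) if each matrix over it admits diagonal reduction, i.e., has a Smith normal form. Each EDD is a B\'ezout domain, and the gap between the two notions is measured by Picard groups:
\begin{equation}\label{EQ1}
\text{a B\'ezout domain $R$ is an EDD iff $\Pic(R/Ra)=0$ for all $a\in R$}
\end{equation}
(see \cite{WW}, Thm.\ 2.1, or combine \cite{CPV3}, Thm.\ 1.2 with Lemma \ref{L2}(1) below). For $a\ne0$, the elements of $\Pic(R/Ra)$ are precisely the obstructions to the determinant liftability, in the sense of \cite{CPV2}, of unimodular $2\times2$ matrices of determinant $a$ (see Remark \ref{R1}).

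Helmer asked in 1943 whether each B\'ezout domain is an EDD (see \cite{hel}). H\"agg and M\"ortberg have recently constructed a counterexample, with a nonzero class detected by the M\"obius band (see \cite{HM}). This leaves open which groups can occur in (\ref{EQ1}), and which weaker forms of diagonal reduction can hold when they are nonzero. In this paper we take up the question raised by C\u{a}lug\u{a}reanu, Pop and Vasiu at the end of \cite{CPV3}, Sect.\ 1: which classes of B\'ezout domains that are not EDDs exist? The following weaker forms of diagonal reduction were introduced by Lorenzini in \cite{lor}.

\begin{definition}\label{D1}
Let $n\ge2$. A B\'ezout domain $R$ is called:

\medskip\textbf{(1)} an $(SU)_n$ (resp.\ $(SU')_n$) domain if for each $B\in\MM_n(R)$ there exists $U\in GL_n(R)$ (resp.\ $U\in SL_n(R)$) such that $BU$ is symmetric;

\smallskip\textbf{(2)} an $H_{n,n-1}$ domain if any $n-1$ linear forms on $\MM_n(R)$ have a common zero in $GL_n(R)$.
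\end{definition}

The conditions $(SU)_2$ and $H_{2,1}$ coincide, as each linear form in $U\in\MM_2(R)$ is the difference of the off-diagonal entries of $BU$ for some $B$. Our main result, proved in Section \ref{S7}, prescribes all the groups $\Pic(R/Ra)$ at once.

\begin{theorem}\label{TH1}
Let $\Pi$ be a countable abelian group. There exists a countable B\'ezout domain $R=R_\Pi$ of characteristic $0$, with $J(R)\neq0$, that has the following properties.

\medskip\textbf{(1)} We have $\Pic(R/Ra)\cong\Pi$ if $a\in J(R)\setminus\{0\}$, and $\Pic(R/Ra)=0$ for all other $a\in R$.

\smallskip\textbf{(2)} For each $(a,b)\in R^2$ there exists $(q_1,q_2)\in R^2$ such that $b-q_2(a-q_1b)$ generates the ideal $Ra+Rb$.

\smallskip\textbf{(3)} For each $n\ge2$, $R$ is an $H_{n,n-1}$ domain iff $n\Pi=0$.

\smallskip\textbf{(4)} The ring $R$ is an $(SU)_n$ domain for all $n\ge2$ iff $2\Pi=0$.
\end{theorem}

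Part (1) is an analog, for diagonal reduction, of Claborn's theorem that each abelian group is the class group of a Dedekind domain (see \cite{cla}). Part (2) says that the Euclidean algorithm for any pair can be completed in at most three divisions. So not even a Euclidean algorithm of bounded length yields Smith normal forms. The bound is optimal, as two divisions force $R$ to be an EDD (see Remark \ref{R2}).

The next theorem, proved in Section \ref{S3}, holds for all B\'ezout domains. The case $n=2$ of its second part is in \cite{CPV3}, Thm.\ 1.17(2).

\begin{theorem}\label{TH2}
For a B\'ezout domain $R$ the following properties hold.

\medskip\textbf{(1)} If $R$ is an $(SU')_2$ domain, then it is an EDD.

\smallskip\textbf{(2)} If $R$ is an $H_{n,n-1}$ domain, then $n$ annihilates $\Pic(R/Ra)$ for all $a\in R$.
\end{theorem}

Lorenzini placed three classes of rings between elementary divisor rings and Hermite rings (see \cite{lor}, Prop.\ 4.11). For domains his chain reads
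$$\textup{EDD}\Rightarrow J_{2,1}\Rightarrow (SU')_2\Rightarrow (SU)_2\Rightarrow\textup{B\'ezout};$$
see \cite{CPV2}, Def.\ 1.10 for $J_{2,1}$. The problem of reversing such implications goes back to \cite{lor}, p.\ 618. The first arrow was reversed in \cite{CPV2}, Thm.\ 1.11(3), and by \cite{HM} not all of them can be. Theorem \ref{TH2}(1) and the rings $R_{\ZZ/2\ZZ}$ and $R_\ZZ$ decide the remaining ones.

\begin{corollary}\label{C1}
For domains, the properties EDD, $J_{2,1}$ and $(SU')_2$ are equivalent. There exists a B\'ezout domain which is an $(SU)_n$ domain for all $n\ge2$ but is not an EDD, and there exists one which is not an $(SU)_2$ domain.
\end{corollary}

From (\ref{EQ1}), Theorem \ref{TH2}(2) and the rings $R_{\ZZ/m\ZZ}$ we see that the hyperplane conditions define infinitely many distinct classes.

\begin{corollary}\label{C2}
Let $\mathcal N$ be a nonempty set of integers greater than $1$. The conditions $H_{n,n-1}$ with $n\in\mathcal N$ together force a B\'ezout domain to be an EDD iff $\gcd(\mathcal N)=1$. The condition $H_{m,m-1}$ does not imply $H_{n,n-1}$ unless $m$ divides $n$.
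\end{corollary}

Torsion free groups $\Pi$ have a meaning in linear systems theory. Let $A\in\MM_n(R)$ and let $B$ be a matrix with $n$ rows. The pair $(A,B)$, said to be of \emph{dimension} $n$, is \emph{reachable} if the columns of $B,AB,\ldots,A^{n-1}B$ generate $R^n$. It is \emph{pole assignable} if for each $(\lambda_1,\ldots,\lambda_n)\in R^n$ some matrix $A+BK$ has characteristic polynomial $\prod_i(X-\lambda_i)$. A ring is \emph{pole assignable} if all reachable pairs over it are. The following criterion is also proved in Section \ref{S3}.

\begin{theorem}\label{TH3}
Let $R$ be a B\'ezout domain and let $N\ge1$. All reachable pairs over $R$ of dimension at most $N$ are pole assignable iff no group $\Pic(R/Ra)$ has an element of order $n$ with $2\le n\le N$. In particular, $R$ is pole assignable iff all these groups are torsion free.
\end{theorem}

A ring $R$ is a \emph{BCS ring} if each submodule of a finitely generated projective module $P$ that is contained in $\mathfrak mP$ for no maximal ideal $\mathfrak m$ contains a direct summand of $P$ of rank $1$. Such rings are pole assignable (see \cite{VW}); we know of no earlier example showing that the converse fails. By Lemma \ref{L2}, a B\'ezout domain which is a BCS ring is an EDD. So Theorems \ref{TH1} and \ref{TH3} give the following.

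\begin{corollary}\label{C3}
The B\'ezout domain $R_\ZZ$ is pole assignable, but it is neither an EDD nor a BCS ring. For a prime $p$, all reachable pairs over $R_{\ZZ/p\ZZ}$ of dimension less than $p$ are pole assignable, but some reachable pair of dimension $p$ is not.
\end{corollary}

The ring $R_\Pi$ is an increasing union of smooth factorial algebras. This format, the use of principalization and of Jouanolou's device, and the idea of protecting a line bundle by topology come from \cite{HM}. In place of the compact set of real points used there, we carry along a homomorphism $H^2(Z,\ZZ)\to\Pi$, where $Z$ is a complex hypersurface. It extends across each step of the construction. This allows us to create any class of $\Pi$, to destroy all the other classes, and to solve further matrix equations along the way. The destruction step is a variant of the smooth algebra $\mathcal X_A$ of \cite{CPV2}. The method needs resolution of singularities and a countable sequence of steps, so we do not treat positive characteristic or uncountable $\Pi$.

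Section \ref{S2} collects the linear algebra used in Section \ref{S3}. Section \ref{S4} introduces stages and gives criteria for extending them. Sections \ref{S5} and \ref{S6} construct the extensions that are assembled in Section \ref{S7}.

\section{Projective modules modulo one element}\label{S2}

In this section and the next, $R$ is a B\'ezout domain. Finitely generated torsion free $R$-modules are free. Hence each vector is a multiple of a unimodular vector, each unimodular vector is part of a basis, and each square matrix is equivalent to a block matrix $B_0\oplus0$ with $\det(B_0)\neq0$. The proof of the first lemma treats one minor at a time, as is done in \cite{CLQ}.

\begin{lemma}\label{L1}
Let $B$ be an $n\times m$ matrix over $R$ and let $b\in R^n$. There exists $w\in R^m$ such that the ideals $I_1(b+Bw)$ and $I_1(b)+I_2(B)$ have the same radical.
\end{lemma}

\begin{proof}
Let $\nu$ be a $2\times2$ minor of $B$, say from the first two rows. Write the first two coordinates of $b$ as $gu$, with $g\in R$ and $u\in R^2$ unimodular, and complete $u$ to a basis $u,v$ of $R^2$. By Cramer's rule there exists $w_0\in R^m$ such that the first two coordinates of $Bw_0$ are $\nu v$. Let $b':=b+\nu Bw_0$. Its first two coordinates $gu+\nu^2v$ generate $Rg+R\nu^2$, and $b'\equiv b$ modulo $R\nu$. So $I_1(b')$ and $I_1(b)+R\nu$ have the same radical. We replace $b$ by $b'$ and repeat this for each of the remaining minors.
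\end{proof}

\begin{lemma}\label{L2}
For $a\in R$ and $\bar R:=R/Ra$ the following properties hold.

\medskip\textbf{(1)} Each projective $\bar R$-module $P$ of constant rank $r\ge1$ is isomorphic to $\bar R^{r-1}\oplus\wedge^rP$. In particular, $L\oplus L^{-1}\cong\bar R^2$ for each invertible $\bar R$-module $L$.

\smallskip\textbf{(2)} If $a\ne0$, each invertible $\bar R$-module is the cokernel of a unimodular matrix in $\MM_2(R)$ of determinant $a$.

\smallskip\textbf{(3)} Let $B$ be a unimodular matrix with $I_2(B)=Ra$. The image $L_B$ of $B$ modulo $Ra$ is a direct summand of rank $1$, and the image of $B$ contains a unimodular vector iff $L_B\cong\bar R$.
\end{lemma}

\begin{proof}
(1) Assume $r\ge2$. Write $P$ as the image of an idempotent matrix and lift this matrix to a matrix $B$ over $R$. Then $I_2(B)+Ra=R$. By Lemma \ref{L1} with $b=0$, some $Bw$ is unimodular modulo $Ra$. So $P$ has a free direct summand of rank $1$, and we conclude by induction.

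(2) By part (1) the module is a quotient of $R^2$. The kernel is finitely generated and contains $aR^2$, so it is free of rank $2$. For the resulting presentation matrix $B$, the Fitting ideals give $I_1(B)=R$ and $R\det(B)=Ra$. We multiply a column by a unit to get $\det(B)=a$.

(3) The first assertion is checked locally. We have $L_B\cong\bar R$ iff some $b=Bw_0$ is unimodular modulo $Ra$. For such a $b$, Lemma \ref{L1} gives a unimodular vector $B(w_0+w)$. The converse is clear.
\end{proof}

\begin{remark}\label{R1}\normalfont
Let $A\in\MM_2(R)$ be unimodular of determinant $a\neq0$. By \cite{CPV2}, Thm.\ 1.4 and Lem.\ 2.2, $A$ is determinant liftable iff its image contains a unimodular vector, that is, iff $L_A$ is trivial. As $L_A$ is the inverse of the cokernel of $A$, each class in $\Pic(R/Ra)$ arises in this way by Lemma \ref{L2}(2).
\end{remark}

\begin{remark}\label{R2}\normalfont
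Suppose that the Euclidean algorithm in $R$ can always be completed in two divisions. Then each ideal $Ra+Rb$ has a generator $a-qb$. A unimodular $2\times2$ matrix is equivalent to one with rows $(b,0)$ and $(a,d)$, and one row operation produces the unimodular row $(a-qb,d)$. So the matrix admits diagonal reduction, and $R$ is an EDD by \cite{kap}, Thm.\ 5.1.
\end{remark}

\section{Proofs of Theorems \ref{TH2} and \ref{TH3}}\label{S3}

We first prove Theorem \ref{TH2}(1). Let $a\neq0$. As $\Pic(R/Ra^2)\to\Pic(R/Ra)$ is surjective, by (\ref{EQ1}) it suffices to show that each invertible $R/Ra^2$-module $L$ is cyclic. By Lemma \ref{L2}(2), $L$ is the cokernel of a unimodular matrix of determinant $-a^2$. As $R$ is an $(SU')_2$ domain, we can take this matrix to be symmetric, say
$$\Sigma=\begin{bmatrix}p&q\\ q&r\end{bmatrix},\qquad q^2-pr=a^2.$$
The form $px^2+2qxy+ry^2$ vanishes at $(1,0)$ if $p=0$, and at the nonzero vector $(a-q,p)$ otherwise. So it vanishes at a unimodular vector, which is the first column of some $P\in SL_2(R)$. The matrix $P^T\Sigma P$ is symmetric and unimodular, and its $(1,1)$ entry is $0$. Hence its second column is unimodular and its cokernel $L$ is cyclic.

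For Theorem \ref{TH2}(2), let $L$ be an invertible module over $\bar R=R/Ra$. By Lemma \ref{L2}(1), $\bar R^n$ has direct summands $L_1\cong L$ and $L_2\cong L^{\otimes(1-n)}$. The linear forms $U\mapsto\varphi(Uv)$, with $v\in L_1$ and $\varphi(L_2)=0$, span a module isomorphic to $L_1\otimes(\bar R^n/L_2)^*$. This module is projective of rank $n-1$ with determinant $L_1^{\otimes(n-1)}\otimes L_2\cong\bar R$, so it is free. We lift a basis of it to $n-1$ linear forms on $\MM_n(R)$. A common zero $U\in GL_n(R)$ maps $L_1$ onto a direct summand of rank $1$ contained in $L_2$, hence onto $L_2$. Thus $L^{\otimes n}\cong\bar R$, and Theorem \ref{TH2} holds.

\medskip
We now prove Theorem \ref{TH3}. The link between pole assignability and unimodular vectors in the image of $B$ is well known (see \cite{BSSV}, \cite{eis} and \cite{BKU}, Thm.\ 3); we include the short arguments in order to keep track of dimensions.

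Let $L\in\Pic(\bar R)$ have order $n\ge2$. By Lemma \ref{L2}(1) we can identify $\bar R^n$ with $L^{\oplus n}$. Let $A,B_0\in\MM_n(R)$ lift the cyclic shift of the summands and the projection onto the first one (respectively). Let $B$ be obtained from $B_0$ by adding the columns of the scalar matrix $a$. Then $(A,B)$ is reachable. Suppose that $F=A+BK$ has characteristic polynomial $(X-1)X^{n-1}$. Then $R^n=\ker(F-1)\oplus\ker(F^{n-1})$, so $Q:=R^n/(F-1)R^n$ is projective of rank $1$ and hence free. As $(F,B)$ is reachable and $F$ acts on $Q$ as the identity, the image of $B$ surjects onto $Q$. Modulo $Ra$ we get a surjection $L\to\bar R$, a contradiction. So $(A,B)$ is not pole assignable.

Conversely, assume that no $\Pic(R/Ra)$ has an element of order between $2$ and $N$. Let $(A,B)$ be reachable of dimension $n\le N$. Then $B$ is unimodular; let $I_2(B)=Ra$. The map $L_B^{\oplus n}\to\bar R^n$ given by $(l_0,\ldots,l_{n-1})\mapsto\sum_iA^il_i$ is surjective and hence bijective. So $L_B^{\otimes n}$ is trivial, and therefore $L_B$ is trivial. By Lemma \ref{L2}(3) and a change of basis, we can assume that the image of $B$ contains the first basis vector $u$.

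Let $[\beta\;A']$ and $B'$ be formed by the last $n-1$ rows of $A$ and $B$, with $\beta$ a column. If $W\subset R^{n-1}$ is stable under $A'$ and contains $\beta$ and the image of $B'$, then $Ru\oplus W$ is stable under $A$ and contains the image of $B$. So $(A',[\beta\;B'])$ is reachable. By induction, some $F'=A'+\beta\varphi+B'K'$ has characteristic polynomial $\prod_{i\ge2}(X-\lambda_i)$. Let $T:=\left[\begin{smallmatrix}1&\varphi\\0&1\end{smallmatrix}\right]\in GL_n(R)$. The last $n-1$ rows of $T^{-1}(A+B[0\;K'])T$ are $[\beta\;F']$. As $Tu=u$ lies in the image of $B$, a further change of the feedback matrix replaces the first row by $(\lambda_1,0,\ldots,0)$ and keeps the other rows. Thus Theorem \ref{TH3} holds.

\section{Stages}\label{S4}

We fix a countable abelian group $\Pi$. Let $k\subset\CC$ be the field of algebraic numbers. A \emph{variety} is a reduced quasi-projective $k$-scheme. Connectedness, loops and cohomology refer to its space of complex points, which is locally contractible and has finitely generated cohomology. The letter $\Lambda$ stands for any one of the rings $\ZZ/n\ZZ$ with $n\ge0$.

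\begin{definition}\label{D2}
A \emph{stage} is a triple $(Y,c,\theta)$, where:

\medskip\textbf{(1)} $Y$ is a smooth irreducible variety with $\Pic(Y)=0$;

\smallskip\textbf{(2)} $c$ is a nonzero regular function on $Y$ whose zero set $Z$ is nonempty and connected;

\smallskip\textbf{(3)} $\theta:H^2(Z,\ZZ)\to\Pi$ is a homomorphism.

\medskip\noindent An \emph{extension} of it is a stage $(Y',c',\theta')$ with a dominant morphism $\pi:Y'\to Y$ such that $c'=\pi^*c$, $\pi(Z')=Z$ and $\theta'\circ\pi^*=\theta$.
\end{definition}

We denote a stage by $Y$, and we say that $Y'\to Y$ is an extension if it is one for some choice of $\theta'$. Composites of extensions are extensions. For a topological complex line bundle $M$ on $Z$, let $\theta(M):=\theta(c_1(M))$. If $Y=\Spec S$ and $a\in S$ vanishes on $Z$, this defines $\theta(M)$ for each invertible $S/Sa$-module $M$ by restriction.

Each variety is the base of a Zariski locally trivial bundle of affine spaces with affine total space (see \cite{jou}, Lem.\ 1.5). Over a stage, such a bundle changes neither the Picard group nor the homotopy type of $Z$. Hence \emph{each stage has an affine extension}.

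\begin{lemma}\label{L3}
Let $Y$ be a stage and let $\pi:Y'\to Y$ be a dominant morphism from a smooth irreducible variety with $\Pic(Y')=0$. Assume that $Z':=\pi^{-1}(Z)$ is connected and maps onto $Z$. Let $M_1,\ldots,M_t$, with $t\ge0$, be line bundles on $Z$ with $\theta(M_j)=0$. If for each $\Lambda$ the kernel of $H^2(Z,\Lambda)\to H^2(Z',\Lambda)$ is the $\Lambda$-span of the classes $c_1(M_j)$, then $Y'\to Y$ is an extension.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of $H^2(Z,\ZZ)$ by the classes $c_1(M_j)$; so $\theta$ factors through $G$. By the case $\Lambda=\ZZ$, $G$ embeds in $G':=H^2(Z',\ZZ)$. Let $x\in H^2(Z,\ZZ)$ be such that $\pi^*x\in nG'$ with $n\ge1$. The image of $x$ in $H^2(Z,\ZZ/n\ZZ)$ lies in the kernel of $\pi^*$. So for suitable integers $\lambda_j$, the class $x-\sum_j\lambda_jc_1(M_j)$ has image $0$ in $H^2(Z,\ZZ/n\ZZ)$, i.e., it lies in $nH^2(Z,\ZZ)$. Thus $G\cap nG'=nG$ for all $n$. A pure subgroup of a finitely generated abelian group is a direct summand, so $\theta$ extends to $G'$.
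\end{proof}

Most of our extensions have the following form. Let $E$ be a vector bundle on a stage $Y$, and let $Y'\subset E$ be an open subvariety that meets the fiber $E_y$ for each $y\in Z$. Let $\pi:Z'\to Z$ be the induced map. Its fibers $Z'_y\subset E_y$ are connected. A \emph{compatible family} is a family $s=(s_y)_{y\in Z}$ of classes
$$s_y\in H^1(Z'_y,\Lambda)=\Hom\bigl(H_1(Z'_y,\ZZ),\Lambda\bigr)$$
with the following property: if $\gamma$ is a loop in $Z'_y$ and $E$ is trivialized near $y$, then $s_{y'}(\gamma)=s_y(\gamma)$ for all $y'\in Z$ close to $y$. This makes sense as $\gamma$ is compact and $Z'$ is open in $E|_Z$. If $M$ is a line bundle on $Z$ and $f$ is a nowhere vanishing continuous section of $\pi^*M$, then the winding numbers of $f$ along loops define a compatible family $[f]$.

\begin{lemma}\label{L4}
In this situation, let $f_1,\ldots,f_t$, with $t\ge0$, be nowhere vanishing sections of $\pi^*M_1,\ldots,\pi^*M_t$, where $\theta(M_j)=0$ for all $j$. If for each $\Lambda$ every compatible family is a $\Lambda$-linear combination of the $[f_j]$, then $Y'\to Y$ is an extension.
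\end{lemma}

\begin{proof}
As $Y$ is smooth and $Y'$ is open in $E$, we have $\Pic(Y')=0$. The map $\pi$ is open and surjective with connected fibers. So $Z'$ is connected and $\pi_*\Lambda=\Lambda$. By the Leray spectral sequence, the kernel of $H^2(Z,\Lambda)\to H^2(Z',\Lambda)$ is the image of
$$d_2:H^0(Z,R^1\pi_*\Lambda)\to H^2(Z,\Lambda).$$

A section $s$ of $R^1\pi_*\Lambda$ restricts on the fibers to a compatible family. We check that this family determines $s$. Assume that all $s_y$ are $0$. Each point of $Z$ has a contractible neighborhood $N$ over which $E$ is trivial, $Z'$ contains a constant section $N\times\{v\}$, and $s$ is represented by a principal $\Lambda$-covering $P$ of $\pi^{-1}(N)$. As $P$ is trivial over each fiber, a section of $P$ over $N\times\{v\}$ extends uniquely along each fiber. The extension is continuous, because a path from $v$ to $v'$ in one fiber is also a path in all nearby fibers. So $P$ is trivial and $s=0$.

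The section $f_j$ defines a map over $Z$ from $Z'$ to the complement of the zero section of $M_j$. By naturality and the Gysin sequence, $[f_j]$ comes from a section of $R^1\pi_*\Lambda$ whose image under $d_2$ is $\pm c_1(M_j)$. Hence the image of $d_2$ is the span of the classes $c_1(M_j)$, and Lemma \ref{L3} applies.
\end{proof}

To find the compatible families we use the following standard fact (see \cite{dim}, Ch.\ 4, Sect.\ 1). If $g_1,\ldots,g_t$ are pairwise nonproportional irreducible polynomials on $\CC^m$, then their winding numbers define an isomorphism
\begin{equation}\label{EQ2}
H_1\bigl(\CC^m\setminus\{g_1\cdots g_t=0\},\ZZ\bigr)\cong\ZZ^t.
\end{equation}

\section{Four extensions}\label{S5}

In this section and the next, $Y=\Spec S$ is an affine stage. Each proposition asserts the existence of an affine extension $\Spec S'$. In the proofs it suffices to construct a possibly nonaffine extension, as we can then pass to an affine extension of it.

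\begin{proposition}\label{P1}
For each nonzero ideal $\mathfrak i$ of $S$ there exists an affine extension such that $\mathfrak iS'$ is principal.
\end{proposition}

\begin{proof}
By Hironaka's principalization theorem (see \cite{hir}, Main Thm.\ II), there exists a sequence $X_m\to\cdots\to X_0=Y$ of blow-ups along smooth centers such that $\mathfrak i$ generates an invertible ideal sheaf on $X_m$. We can assume that each center is irreducible of codimension at least $2$. We construct extensions $T_m\to\cdots\to T_0=Y$ with compatible morphisms $T_i\to X_i$ that are composites of $\mathbb G_m$-torsors. This suffices, as $\Pic(T_m)=0$.

Assume that $T=T_i$ has been constructed, and let $Z_T$ be the zero set of $c$ on it. The inverse image $C\subset T$ of the center in $X_i$ is smooth and irreducible of codimension at least $2$. The blow-up of $T$ along $C$ is $\widetilde T=T\times_{X_i}X_{i+1}$, and $\Pic(\widetilde T)$ is generated by the exceptional divisor $D$. Let $T_{i+1}$ be the complement of the zero section of $\mathcal O(D)$. Then $\Pic(T_{i+1})=\Pic(\widetilde T)/\ZZ[D]=0$.

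Let $\widetilde Z\subset\widetilde T$ and $Z'\subset T_{i+1}$ be the inverse images of $Z_T$. The map $\widetilde Z\to Z_T$ is proper and surjective, and its fibers are points or projective spaces. So $\widetilde Z$ and $Z'$ are connected. By proper base change and the Leray spectral sequence, $H^2(Z_T,\Lambda)\to H^2(\widetilde Z,\Lambda)$ is injective. By the Gysin sequence, the kernel of $H^2(\widetilde Z,\Lambda)\to H^2(Z',\Lambda)$ is $\Lambda c_1(\mathcal O(D))$.

If $C\cap Z_T=\emptyset$, this kernel is $0$. Otherwise $\widetilde Z$ contains a projective line that is mapped to a point of $Z_T$ and on which $\mathcal O(D)$ has degree $-1$. By restricting to this line we see that $\lambda c_1(\mathcal O(D))$, with $\lambda\in\Lambda$, comes from $Z_T$ only if $\lambda=0$. In both cases $H^2(Z_T,\Lambda)\to H^2(Z',\Lambda)$ is injective, and Lemma \ref{L3} applies with $t=0$.
\end{proof}

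\begin{proposition}\label{P2}
Let $a\in S\setminus\{0\}$ vanish on $Z$ and let $g\in\Pi$. There exist an affine extension and an invertible $S'/S'a$-module $M$ with $\theta'(M)=g$.
\end{proposition}

\begin{proof}
Let $Y'\subset Y\times\mathbb A^4$ be the scheme of nonzero $2\times2$ matrices $(x_{ij})$ of determinant $a$. It is smooth over $Y$ with irreducible fibers, so it is smooth and irreducible. The locus $x_{11}\neq0$ is $Y\times\mathbb G_m\times\mathbb A^2$, whose Picard group is trivial. The subscheme $x_{11}=0$ is integral, because $S[x_{12},x_{21}]/(x_{12}x_{21}+a)$ is isomorphic to the subring $S[x_{12},ax_{12}^{-1}]$ of $S[x_{12},x_{12}^{-1}]$. So it is a principal prime divisor, and $\Pic(Y')=0$.

On the subscheme $a=0$ of $Y'$, the image of $(x_{ij})$ is a line bundle $M$. We have $Z'=Z\times C$, where $C$ is the variety of $2\times2$ matrices of rank $1$. Taking images makes $C$ a bundle over $\mathbb P^1$ with fiber $\CC^2\setminus\{0\}$, and $M|_{Z'}$ is the pullback of $\mathcal O(-1)$. By the K\"unneth formula, $H^2(Z',\ZZ)=H^2(Z,\ZZ)\oplus\ZZ c_1(M)$ with $c_1(M)$ of infinite order. We extend $\theta$ by $\theta'(M):=g$.
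\end{proof}

\begin{proposition}\label{P3}
Let $a\in S$ and let $M$ be an invertible $S/Sa$-module. Assume either that $a$ does not vanish identically on $Z$, or that it does and $\theta(M)=0$. Then there exists an affine extension such that $M\otimes_SS'\cong S'/S'a$.
\end{proposition}

\begin{proof}
Write $M$ as the image of an idempotent matrix and lift this matrix to $B\in\MM_m(S)$. Let
$$Y':=(Y\times\mathbb A^m)\setminus\{(y,w)\mid a(y)=0,\ B(y)w=0\}.$$
On the subscheme $a=0$ of $Y'$, the section $Bw$ generates the pullback of $M$. It remains to check that $Y'\to Y$ is an extension.

Let $F\subset Z$ be the zero set of $a$. The fiber $Z'_y$ is the complement of a hyperplane if $y\in F$, and is $\CC^m$ otherwise. For a compatible family $s$ we define $\lambda:Z\to\Lambda$ as follows. If $y\notin F$, then $\lambda(y):=0$. If $y\in F$, then $\lambda(y):=s_y(\gamma)$, where $\gamma$ is the loop $\{zw:|z|=1\}$ for any $w$ with $B(y)w\neq0$. The function $\lambda$ determines $s$.

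For $y\in F$ and $y'$ close to $y$, we have $s_{y'}(\gamma)=\lambda(y')$: if $y'\in F$ this is the definition, and if $y'\notin F$ both sides are $0$. Thus $\lambda$ is locally constant, and hence constant. If $F\neq Z$, then $s=0$. If $F=Z$, then $s=\lambda[Bw]$, where $Bw$ is a section of $\pi^*M$. In both cases Lemma \ref{L4} applies.
\end{proof}

\begin{proposition}\label{P4}
Let $(a,b)\in S^2$ be unimodular. There exists an affine extension such that $b-q_2(a-q_1b)$ is a unit of $S'$ for some $q_1,q_2\in S'$.
\end{proposition}

\begin{proof}
Let $f:=b-q_2(a-q_1b)\in S[q_1,q_2]$, and let $Y'\subset Y\times\mathbb A^2$ be the locus $f\neq0$. For each $y\in Z$ the polynomial $f_y$ is irreducible. Indeed, if $b(y)=0$, it is a nonzero multiple of $q_2$. Otherwise it has degree $1$ in $q_1$, with the coprime coefficients $b(y)q_2$ and $b(y)-a(y)q_2$.

By (\ref{EQ2}), a compatible family has the form $s_y=\lambda(y)[f]_y$. By evaluating on a loop of winding number $1$ we see that $\lambda$ is locally constant, and hence constant. As $f$ is a section of the trivial line bundle, Lemma \ref{L4} applies.
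\end{proof}

\section{Invertible matrices in linear families}\label{S6}

Let $n\ge2$ and $V:=\CC^n$. A subspace $E\subset\MM_n(\CC)$ of codimension $n-1$ is called \emph{special} if either it or its transpose is $\{U\mid UL_1\subset L_2\}$ for some lines $L_1,L_2\subset V$. In this case the determinant on $E$ is the product of two nonproportional irreducible polynomials, namely the determinants of the two diagonal blocks.

\begin{lemma}\label{L5}
If $E\subset\MM_n(\CC)$ has codimension $n-1$ and is not special, then the determinant is an irreducible polynomial on $E$.
\end{lemma}

\begin{proof}
We view $v\otimes\varphi\in V\otimes V^*$ as the linear form $U\mapsto\varphi(Uv)$. Let $H\subset V\otimes V^*$ be the annihilator of $E$; it has dimension $n-1$. A linear space of tensors of rank at most $1$ has a common left factor or a common right factor. As $E$ is not special, the tensors of rank $1$ are therefore not dense in $H$.

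Let $e:=\dim E$. For $v\neq0$ let $h(v):=n-\dim(Ev)=\dim\bigl(H\cap(v\otimes V^*)\bigr)$. The fiber over $[v]$ of
$$\mathcal I:=\{([v],U)\in\mathbb P(V)\times E\mid Uv=0\}$$
is a vector space of dimension $e-n+h(v)$. Let $j\ge1$, and let $W$ be an irreducible component of the locus $h=j$, of dimension $w$. As $W$ contains $w+1$ linearly independent points, we have
$$w+j\le(w+1)j\le n-1.$$
If $w+j=n-1$, then $(w,j)$ is $(0,n-1)$ or $(n-2,1)$, and in both cases the tensors of rank $1$ are dense in $H$. So $w+j\le n-2$. Thus the part of $\mathcal I$ over the locus $h\ge1$ has dimension at most $e-2$. The part $\mathcal I_0$ over the nonempty open locus $h=0$ is irreducible of dimension $e-1$.

The zero set of the determinant on $E$ is the image of $\mathcal I$. Hence it is an irreducible hypersurface, and $\mathcal I_0$ maps to it dominantly with finite general fibers. So a general point $U$ of this hypersurface has kernel $\CC v$ with $h(v)=0$. Let $\varphi$ span the annihilator of the image of $U$. The differential of the determinant at $U$ is a nonzero multiple of $v\otimes\varphi$, and it is nonzero on $E$ as $Ev=V$. So the determinant is not a proper power of an irreducible polynomial.
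\end{proof}

\begin{proposition}\label{P5}
Assume $n\Pi=0$. Let $E$ be a direct summand of $\MM_n(S)$ of corank $n-1$. There exists an affine extension such that $E\otimes_SS'$ contains an invertible matrix.
\end{proposition}

\begin{proof}
We view $E$ as a vector bundle on $Y$, and we let $Y'\subset E$ be the locus $\det\neq0$. By Lemma \ref{L5}, the determinant is a nonzero squarefree form of degree $n$ on each $E_y$.

We claim that a compatible family $s$ which vanishes at one point of $Z$ is $0$. The set of $y$ with $s_y\neq0$ is open, so it suffices to show that its complement is open. Let $s_y=0$. Choose an affine line $\ell\subset E_y$ on which the determinant has $n$ distinct zeros, and small loops $\gamma_1,\ldots,\gamma_n$ in $\ell$ around them. For $y'$ close to $y$, the determinant of $E_{y'}$ has one simple zero on $\ell$ inside each $\gamma_i$ and no other zeros on $\ell$. In particular it has degree $n$ on $\ell$, so each of its irreducible factors vanishes inside some $\gamma_i$. By (\ref{EQ2}) the loops $\gamma_i$ generate $H_1(Z'_{y'},\ZZ)$. Thus $s_{y'}=0$, and the claim holds.

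If some $E_y$ with $y\in Z$ is not special, then by the claim each compatible family is a multiple of $[\det]$, and Lemma \ref{L4} applies.

Assume now that all these $E_y$ are special. The two types of special subspaces coincide if $n=2$, and they form disjoint closed subsets of the Grassmannian if $n>2$. As $Z$ is connected, after a transposition we can assume that $E_y=\{U\mid UL_{1,y}\subset L_{2,y}\}$ for all $y\in Z$, where $L_1$ and $L_2$ are topological line subbundles of $Z\times V$. Let $M:=\Hom(L_1,L_2)$. The determinants of the maps $L_1\to L_2$ and $V/L_1\to V/L_2$ induced by $U$ are nowhere vanishing sections $f_1$ of $\pi^*M$ and $f_2$ of $\pi^*M^{-1}$. By the claim and (\ref{EQ2}), $[f_1]$ and $[f_2]$ span the compatible families.

The annihilator of $E$ has trivial determinant as $\Pic(Y)=0$, and its restriction to $Z$ is $L_1\otimes(V/L_2)^*$. So $L_1^{\otimes(n-1)}\otimes L_2$ is trivial, and $M\cong L_1^{\otimes(-n)}$. Hence $\theta(M)=-n\theta(L_1)=0$, and Lemma \ref{L4} applies.
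\end{proof}

\begin{proposition}\label{P6}
Assume $2\Pi=0$. Let $B\in\MM_n(S)$ be such that $\det(B)\neq0$ and all the ideals $I_i(B)$ are principal. There exists an affine extension such that $BU$ is symmetric for some $U\in GL_n(S')$.
\end{proposition}

\begin{proof}
Write $I_i(B)=S\delta_i$, with $\delta_0:=1$, and let $d_i:=\delta_i/\delta_{i-1}$. Over each local ring of $S$, some entry of $B$ generates $I_1(B)$. By clearing its row and column and using induction, we see that $B$ has a Smith normal form there. Hence the $d_i$ and $e_i:=d_{i+1}/d_i$ belong to $S$, and Zariski locally $B=PDQ$ with $P,Q$ invertible and $D=\operatorname{diag}(d_1,\ldots,d_n)$.

Let $E$ be the module of matrices $U$ with $BU$ symmetric. Locally, let $W:=QU(P^T)^{-1}$, so that $BU=P(DW)P^T$. Then $U\in E$ iff
$$W_{ij}=e_i\cdots e_{j-1}W_{ji}\quad\text{for all }i<j.$$
So $E$ is a subbundle of the bundle of all matrices, with local coordinates the $W_{ji}$ for $j\ge i$. Let $Y'\subset E$ be the locus $\det(U)\neq0$.

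For $y\in Z$ let $\mathcal B(y):=\{i<n\mid e_i(y)=0\}\cup\{n\}$. On $E_y$ the matrix $W$ is block lower triangular, with blocks ending at the indices in $\mathcal B(y)$. After its rows are scaled by nonzero constants, each diagonal block is a generic symmetric matrix, and so it has irreducible determinant. Let $g_i$ be the leading $i\times i$ minor of $W$. By (\ref{EQ2}), the classes $[g_i]$ with $i\in\mathcal B(y)$ form a basis of $H^1(Z'_y,\Lambda)$.

These classes have an intrinsic description. The matrix $F_i:=\delta_i^{-1}\wedge^i(BU)$ is symmetric, and its entries are regular functions on $E$. The diagonal matrix $\delta_i^{-1}\wedge^iD$ has first entry $1$, and its other entries are multiples of $e_i$. So for $i\in\mathcal B(y)$, the symmetric matrix $\delta_i^{-1}\wedge^i(DW)$ vanishes on $E_y$ outside its first row, hence outside its first entry $g_i$. Therefore on $E_y$ we have
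\begin{equation}\label{EQ3}
F_i=g_i\,pp^T,
\end{equation}
where $p$ is the first column of $\wedge^iP(y)$; it spans the image $N_{i,y}$ of $\delta_i^{-1}\wedge^iB$ at $y$. In particular, $[g_i]$ does not depend on the choice of $P$ and $Q$.

Let $s$ be a compatible family. Write $s_y=\sum_{i\in\mathcal B(y)}\mu_i(y)[g_i]$, and let $\mu_i(y):=0$ for $i\notin\mathcal B(y)$. Let $\gamma_j$ be the loop of diagonal matrices $W$ whose $j$-th entry runs through the unit circle and whose other diagonal entries are $1$. It lies in all fibers over the given chart, and $s_y(\gamma_j)=\sum_{i\ge j}\mu_i(y)$. So each $\mu_i$ is locally constant, and hence constant. Thus $\mu_i=0$ unless $i\in\mathcal B(y)$ for all $y\in Z$. For such an $i$, the lines $N_{i,y}$ form a line bundle $N_i$ on $Z$, and by (\ref{EQ3}) $F_i$ is a nowhere vanishing section of $\pi^*N_i^{\otimes2}$. We get $s=\sum_i\mu_i[F_i]$, the sum being over these indices. As $\theta(N_i^{\otimes2})=2\theta(N_i)=0$, Lemma \ref{L4} applies.
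\end{proof}

\section{Proof of Theorem \ref{TH1}}\label{S7}

We construct affine stages $Y_i=\Spec R_i$ for $i\ge0$, each an extension of the previous one; so $R_i\subset R_{i+1}$. Let $Z_i$ and $\theta_i$ be the associated data. We start with $R_0:=k[c]$, for which $Z_0$ is a point and $\theta_0=0$.

A \emph{task} over an affine stage $\Spec S$ is one of the following:
\begin{itemize}
\item a set of data that satisfies the hypotheses of one of Propositions \ref{P1} to \ref{P4}, \ref{P5} and \ref{P6}; it is performed by passing to the extension given by that proposition;
\item an element of $1+Sc$; it is performed by inverting this element, which gives an extension with the same $Z$.
\end{itemize}
As $S$ and $\Pi$ are countable, there are countably many tasks, modules being taken up to isomorphism. The pullback of a task to an affine extension is again a task, since $S\to S'$ is injective, $Z'\to Z$ is surjective and $\theta'\circ\pi^*=\theta$.

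We list the tasks over each $Y_j$ in a sequence as soon as $Y_j$ has been constructed. We fix a surjection $i\mapsto(j_i,l_i)$ from the nonnegative integers onto the pairs of nonnegative integers, with $j_i\le i$. We obtain $Y_{i+1}$ from $Y_i$ by performing the pullback of the $l_i$-th task over $Y_{j_i}$. Thus every task over every $Y_j$ is performed at some time. Let
$$R:=\bigcup_{i\ge0}R_i.$$
This is a countable domain that contains $k$. It is a B\'ezout domain by Proposition \ref{P1}.

We show that an element $a\in R_i$ belongs to $J(R)$ iff it vanishes on $Z_i$. All elements of $1+Rc$ are units, so $0\neq c\in J(R)$. If $a$ vanishes on $Z_i$, then a power of $a$ lies in $R_ic$, and so $a\in J(R)$. Otherwise $a$ is nonzero at a $k$-point of $Z_i$. We lift this point successively through the surjections $Z_{j+1}\to Z_j$ for $j\ge i$. The result is a $k$-algebra homomorphism $R\to k$, whose kernel is a maximal ideal that does not contain $a$.

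Let $a\in R_i$. As Picard groups commute with filtered colimits of rings,
$$\Pic(R/Ra)=\varinjlim_{j\ge i}\Pic(R_j/R_ja).$$
This group is trivial if $a=0$, and by Proposition \ref{P3} it is trivial if $a\notin J(R)$. If $a\in J(R)\setminus\{0\}$, the maps $\theta_j$ induce a homomorphism $\Pic(R/Ra)\to\Pi$. It is surjective by Proposition \ref{P2} and injective by Proposition \ref{P3}. So part (1) holds.

Each pair in $R^2$ is a multiple of a unimodular pair, and the latter is already unimodular over some $R_i$. So part (2) follows from Proposition \ref{P4}.

As $\Pic(R/Rc)\cong\Pi$, the `only if' assertions of parts (3) and (4) follow from Theorem \ref{TH2}(2). Assume $n\Pi=0$. The common kernel of $n-1$ linear forms on $\MM_n(R)$ is a free direct summand of corank at most $n-1$. So it contains a direct summand of corank exactly $n-1$, and this summand is defined over some $R_i$. It contains an invertible matrix by Proposition \ref{P5}. So part (3) holds.

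Finally, assume $2\Pi=0$ and let $B\in\MM_n(R)$. Write $B=P(B_0\oplus0)Q$ with $P,Q\in GL_n(R)$ and $\det(B_0)\neq0$. The ideals generated by the minors of $B_0$ of each size are principal over $R$, hence over some $R_i$. By Proposition \ref{P6} there exists an invertible matrix $U_0$ over $R$ such that $B_0U_0$ is symmetric; if $B_0$ has size at most $1$, this is trivial. For $U:=Q^{-1}(U_0\oplus1)P^T\in GL_n(R)$, the matrix $BU=P(B_0U_0\oplus0)P^T$ is symmetric. So part (4) holds, and the proof of Theorem \ref{TH1} is complete.

\end{document}
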